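\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\AV}{\mathrm{As}\mathcal{V}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

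\begin{document}

\title{Degenerate Whittaker functionals via reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gourevitch and Sahi showed that the associated variety of a Harish-Chandra
module determines which degenerate Whittaker functionals it admits. We give a
short proof of this theorem, valid for every real reductive group, by reducing
it modulo a prime to Engel's theorem. The same argument computes the associated
variety of a Jacquet restriction.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $G$ is a real reductive group, $\theta$ is a Cartan involution, and
$K$ is its group of fixed points. We fix an Iwasawa decomposition
$\fg_0=\fk_0\oplus\fa_0\oplus\fn_0$ of the Lie algebra of $G$, and drop the
subscript to indicate complexification. If $G$ is quasi-split then $\fn$ is the
nilradical of a Borel subalgebra.

Write $\HC$ for the category of Harish-Chandra modules, that is, admissible
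finitely generated $(\fg,K)$-modules, and write
$\Psi=(\fn/[\fn,\fn])^*\subset\fn^*$ for the space of characters of $\fn$. A
\emph{Whittaker functional} on $M\in\HC$ is an element of $\Hom_\fn(M,\psi)$,
where $\psi\in\Psi$ is allowed to be degenerate. Put
\[
\Psi(M)=\{\psi\in\Psi:\Hom_\fn(M,\psi)\neq0\}.
\]

Two classical theorems concern this set. Casselman \cite{Cas} proved that
$0\in\Psi(M)$ whenever $M\neq0$. For quasi-split $G$, Kostant \cite{Kos} proved
that $\Psi(M)$ contains a non-degenerate character exactly when $M$ has the
largest possible Gelfand-Kirillov dimension. Functionals attached to other
nilpotent subalgebras are studied in \cite{Mat,GGS}. Gourevitch and Sahi
\cite{GS} described all of $\Psi(M)$ in terms of the associated variety
$\AV(M)\subset\fg^*$, and our purpose is to give a simpler proof of their
description.

\subsection{Main results}

For a subspace $\fu$ of a Lie algebra, $pr_{\fu^*}$ stands for restriction of
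linear functionals to $\fu$.

\begin{introtheorem}\label{thm:Main}
Every $M\in\HC$ satisfies
\[
\Psi(M)=pr_{\fn^*}(\AV(M))\cap\Psi .
\]
\end{introtheorem}

For quasi-split $G$ this is \cite[Theorem A]{GS}, on which the results of that
paper about smooth representations are based. The proof there, which is the only
earlier one known to us, passes to the Casselman-Jacquet module of $M$. It
relies on the Casselman-Gabber separation theorem, the Artin-Rees theorem for
$U(\fn)$, Beilinson-Bernstein localization, the realization of the Jacquet
functor by nearby cycles \cite{ENV}, and Ginzburg's formula for the
characteristic cycle of nearby cycles \cite{Gin}.

The proof below needs none of these. Beyond basic Lie theory and commutative
algebra, it uses the conjugacy of semisimple elements in a symmetric pair,
generic freeness, and the Lefschetz principle. The theorems of Casselman and
Kostant are not assumed; in particular the case $\psi=0$ reproves the former.

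The method also applies to coinvariants for a parabolic subgroup. Let $P=LU$ be
a standard parabolic subgroup with $L=P\cap\theta P$, and identify $\fl^*$ with
$(\fu+\theta\fu)^\perp\subset\fg^*$.

\begin{introtheorem}\label{thm:Jac}
For $M\in\HC$, the associated variety of the $\fl$-module $M/\fu M$ is
$\AV(M)\cap\fl^*$.
\end{introtheorem}

The corresponding equality for wavefront sets is proved in special cases in
\cite{GS}, and is posed there as a question in general. Theorem \ref{thm:Jac} is
not needed for Theorem \ref{thm:Main}.

\begin{remark*}
The closest precedent for our method is Premet's work \cite{Pre} on finite
$W$-algebras. He reduces a simple highest weight module modulo $p$ and studies
its support over the $p$-center alongside its associated variety, using the fact
that a highest weight with values in $\F_p$ forces this support to be nilpotent.
See \cite{Wes} for a continuation. Supports over the $p$-center are also studied
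in \cite{Bit} for holonomic $D$-modules and in \cite{GTW} for modular
Harish-Chandra bimodules. We claim no novelty for the lemmas of section
\ref{sec:Prel}, or for Lemmas \ref{lem:Engel} and \ref{lem:AV}. Our contribution
is Lemma \ref{lem:Cone} and its application to coinvariants.
\end{remark*}

\subsection{Structure of the paper}

Section \ref{sec:Prel} collects the standard facts that we use, with short
proofs for most of them.

Section \ref{sec:PfMain} contains the proof of Theorem \ref{thm:Main}. In
characteristic $p$ a finitely generated $\fg$-module is finite over the
$p$-center, and so has a support $Z\subset\fg^*$ that is defined without any
filtration. By Engel's theorem the module has a nonzero $\psi$-Whittaker
functional exactly when $\psi\in pr_{\fn^*}(Z)$. If $Z$ is a cone, it equals the
associated variety. We show that $Z$ is a cone for a suitable reduction of $M$,
namely one in which all the constants involved are sent to the prime field.
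Finite generation over $\fn$ then carries the result back to $\C$.

Section \ref{sec:PfJac} derives Theorem \ref{thm:Jac} from the same lemmas.

\section{Preliminaries}\label{sec:Prel}

\subsection{Supports and associated varieties}

Let $\fq$ be a finite dimensional Lie algebra over an algebraically closed
field. The support of a finitely generated $S(\fq)$-module $X$ is the zero set
$\Supp X\subset\fq^*$ of its annihilator, and is empty only if $X=0$. For an
ideal $I$ with zero set $\Var I$, Nakayama's lemma gives
\begin{equation}\label{=Nak}
\Supp(X/IX)=\Supp X\cap\Var I .
\end{equation}
By a \emph{cone} we mean a subset of $\fq^*$ stable under multiplication by all
scalars.

If a $\fq$-module $V$ is generated by a finite dimensional subspace $E$, we
filter it by $V^i=U^i(\fq)E$. Then $\AV(V):=\Supp\gr V$ is independent of $E$.
For a subspace $\fu\subset\fq$ and $\psi\in\fu^*$, let $\fu_\psi V$ be the span
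of the vectors $xv-\psi(x)v$ with $x\in\fu$, $v\in V$, and define
$\fu_\psi\gr V$ in the same way. By \eqref{=Nak},
\begin{equation}\label{=gr}
\psi\in pr_{\fu^*}(\AV(V))\iff\gr V\neq\fu_\psi\gr V .
\end{equation}
Note also that a character $\psi$ lies in $\Psi(M)$ if and only if
$M\neq\fn_\psi M$.

\subsection{The Casselman-Osborne lemma}

In this subsection and the next we identify $\fg^*$ with $\fg$ by a
non-degenerate symmetric form invariant under $\fg$ and $\theta$. Then
$\fk^\perp$ is the $(-1)$-eigenspace of $\theta$, and
$\fk^\perp\cap\fn^\perp=\fa$.

\begin{lemma}[cf. \cite{CO}]\label{lem:CO}
Every $M\in\HC$ is generated by a finite dimensional $\fk$-stable subspace $E$
such that $\fg E\subset E+\fn E$.
\end{lemma}

\begin{proof}
Filter $M$ using any finite dimensional $\fk$-stable generating subspace. Since
$M$ is $\fk$-finite and $Z(\fg)$-finite, $\AV(M)$ consists of nilpotent elements
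of $\fk^\perp$ (see \cite[\S5]{Vog}). Hence $\AV(M)\cap\fn^\perp\subset\{0\}$,
and $\gr M/\fn\gr M$ is finite dimensional by \eqref{=Nak}. For large $i$ this
gives $M^{i+1}=M^i+\fn M^i$, and we take $E=M^i$.
\end{proof}

\subsection{Jordan decomposition}

Let $K_{\ad}$ be the group generated by the automorphisms $\exp(\ad y)$,
$y\in\fk$. Every semisimple element of $\fk^\perp$ is $K_{\ad}$-conjugate to an
element of $\fa$ \cite[Theorem 1]{KR}.

\begin{lemma}\label{lem:Jordan}
For each $\eta\in\fk^\perp$ there are $s\in\fn^\perp$ and $\nu\in\fg^*$ such
that $s+t\nu\in K_{\ad}\,\eta$ for all $t\in\C^\times$.
\end{lemma}

\begin{proof}
Let $\eta=s+\nu$ be the Jordan decomposition. By its uniqueness
$s,\nu\in\fk^\perp$, and after conjugating we may assume
$s\in\fa\subset\fn^\perp$. The Jacobson-Morozov theorem, applied in the
reductive centralizer of $s$, gives $y\in\fg$ with $[y,s]=0$ and $[y,\nu]=\nu$.
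The element $\theta y$ satisfies the same equations, so by averaging we may
assume $y\in\fk$. Then $\exp(\tau\ad y)\eta=s+e^\tau\nu$ for all $\tau\in\C$.
\end{proof}

\subsection{Specialization}

The letter $R$ always denotes a finitely generated subring of $\C$. A statement
holds \emph{for all large $R$} if it holds for every $R$ containing a certain
finite subset of $\C$.

\begin{theorem}[Generic freeness, {\cite[Theorem 14.4]{Eis}}]\label{thm:GF}
If $X$ is a finitely generated module over a finitely generated commutative
$R$-algebra, then $X[1/r]$ is free over $R[1/r]$ for some nonzero $r\in R$.
\end{theorem}

Recall that a first-order formula is one built from finitely many polynomial
equations with integer coefficients, using logical connectives and quantifiers
over elements of a field.

\begin{lemma}[Lefschetz principle]\label{lem:Lef}
Suppose a first-order formula holds in $\C$ at parameters $c\in\C^n$. Then for
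all large $R$, and every homomorphism from $R$ to an algebraically closed field
$F$, the formula holds in $F$ at the image of $c$.
\end{lemma}

\begin{proof}
By elimination of quantifiers \cite[Theorem 3.2.2]{Mar}, the formula is
equivalent, in all algebraically closed fields at once, to a Boolean combination
of finitely many equations $f_i=0$ with $f_i\in\Z[X_1,\dots,X_n]$. It suffices
that $R$ contain the coordinates of $c$ and the inverses of the nonzero
$f_i(c)$.
\end{proof}

\begin{lemma}\label{lem:Fp}
Every $R$ admits a homomorphism to the prime field $\F_p$ for some $p$.
\end{lemma}

\begin{proof}
By the Nullstellensatz $R\otimes\Q$ maps to a number field. So $R$ maps to
$\Z[\alpha,1/N]$ for some algebraic integer $\alpha\neq0$ and some integer
$N\geq1$. Let $f$ be the minimal polynomial of $\alpha$ and put $c=f(0)\neq0$.
For a large integer $t$, the integer $f(cNt)/c$ is congruent to $1$ modulo $N$
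and has absolute value greater than $1$. If $p$ is one of its prime divisors,
then $\alpha\mapsto cNt$ defines a homomorphism $\Z[\alpha,1/N]\to\F_p$.
\end{proof}

\subsection{The $p$-center}\label{subsec:pCenter}

Let $\F$ be an algebraic closure of $\F_p$, and let $\fq$ be the Lie algebra of
a closed subgroup $Q\subset GL_m(\F)$. We recall some facts from
\cite[\S\S1--2]{Jan}. For $x\in\fq$, the $p$-th power $x^{[p]}$ of the matrix
$x$ lies in $\fq$, and
\[
\zeta(x):=x^p-x^{[p]}\in U(\fq)
\]
is central. The map $\zeta$ is additive and $\zeta(cx)=c^p\zeta(x)$. It
therefore extends to a $Q$-equivariant ring homomorphism $\zeta$ from $S(\fq)$
to the center of $U(\fq)$, with $\zeta(c)=c^p$ on scalars. If $f\in S(\fq)$ is
homogeneous of degree $d$, then
\begin{equation}\label{=symb}
\zeta(f)\in U^{pd}(\fq),\text{ and its symbol is }f^p .
\end{equation}
In particular $U(\fq)$ is finite over the image of $\zeta$.

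Thus a finitely generated $\fq$-module $V$, and each of its quotients
$V/\fu_\psi V$, is a finitely generated $S(\fq)$-module via $\zeta$. We denote
the supports of these modules by $\Supp_p$. (The notation $\fu_\psi V$ continues
to refer to the Lie algebra action.) By \eqref{=Nak}, $\eta\in\Supp_pV$ if and
only if the finite dimensional $\fq$-module
\[
V_\eta:=V\Big/\sum_{x\in\fq}\big(\zeta(x)-\eta(x)^p\big)V
\]
is nonzero.

\section{Proof of Theorem \ref{thm:Main}}\label{sec:PfMain}
\setcounter{lemma}{0}

The theorem follows from four lemmas, whose proofs occupy
\S\S\ref{subsec:PfEngel}--\ref{subsec:PfComp}. In the first two, $\fq$ is as in
\S\ref{subsec:pCenter} and $V$ is any finitely generated $\fq$-module.

\begin{lemma}\label{lem:Engel}
Let $\fu\subset\fq$ be a subalgebra with $x^{[p]}=0$ for all $x\in\fu$, and let
$\psi$ be a character of $\fu$. Then
\[
\Supp_p(V/\fu_\psi V)=\{\eta\in\Supp_pV:\eta|_\fu=\psi\}.
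\]
\end{lemma}

\begin{lemma}\label{lem:AV}
If $\Supp_pV$ is a cone then $\Supp_pV=\AV(V)$.
\end{lemma}

The other two lemmas concern the reduction of a fixed $M\in\HC$ and
$\psi\in\Psi$, which we now define. Choose a split reductive group scheme $\bG$
over $\Z$, closed in some $GL_m$, whose complexified Lie algebra is $\fg$. We do
this so that $\fa$ lies in the standard Cartan subalgebra and $\fn$ is spanned
by a set of positive Chevalley root vectors. Then $\fn_A\subset\fg_A$ are
defined for every commutative ring $A$.

Take $E$ as in Lemma \ref{lem:CO}. Since $U(\fg)$ is Noetherian, for some $e$
the finite dimensional space
\[
W=\ker\big(U^e(\fg)\otimes E\to M\big)
\]
generates the kernel of $U(\fg)\otimes E\to M$. Fix a basis of $E$, and let
$E_A$ be the free $A$-module on this basis. Fix also bases of $W$, $\fk_0$ and
$\fa_0$. We only consider rings $R$ that contain the coordinates of these basis
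vectors and of $\psi$. For an $R$-algebra $A$, let $W_A$, $\fk_A$, $\fa_A$ be
the spans of the images of these bases, keep the letter $\psi$ for the resulting
character of $\fn_A$, and put
\[
M_A=\big(U(\fg_A)\otimes_AE_A\big)\big/U(\fg_A)W_A=M_R\otimes_RA .
\]
We filter $M_A$ by the images of $U^i(\fg_A)\otimes E_A$.

The module $M=M_\C$ is the direct limit of the $M_R$. Hence any finite set of
relations that holds in $M$ holds in $M_R$ for all large $R$. In particular
$\fg_RE_R\subset E_R+\fn_RE_R$ in $M_R$ for all large $R$. As $S(\fg_R)$ is
commutative, this implies
\begin{equation}\label{=fin}
\gr M_R=S(\fn_R)E_R,\quad\text{and hence}\quad M_R=U(\fn_R)E_R .
\end{equation}
From now on we take $R$ so large that \eqref{=fin} holds, $m!$ is invertible in
$R$, and $\fg_R=\fk_R\oplus\fa_R\oplus\fn_R$. A homomorphism $R\to\F_p$ makes
$\F=\overline{\F}_p$ an $R$-algebra, and so defines a $\fg_\F$-module $M_\F$.

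\begin{lemma}\label{lem:Cone}
For all large $R$ and every homomorphism $R\to\F_p$, the set $\Supp_pM_\F$ is a
cone contained in $\fk_\F^\perp$.
\end{lemma}

\begin{lemma}\label{lem:Comp}
There is a nonzero $r\in R$ such that for every homomorphism $R[1/r]\to\F_p$,
\begin{align*}
\dim_\C M/\fn_\psi M&=\dim_\F M_\F/\fn_\psi M_\F,\\
\dim_\C\gr M/\fn_\psi\gr M&=\dim_\F\gr M_\F/\fn_\psi\gr M_\F .
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Choose $R$ as in Lemma \ref{lem:Cone}, then $r$ as in Lemma \ref{lem:Comp}, and
then a homomorphism $R[1/r]\to\F_p$ by Lemma \ref{lem:Fp}. The elements of
$\fn_\F$ are nilpotent $m\times m$ matrices and $p>m$, so Lemma \ref{lem:Engel}
applies to $\fn_\F$. We obtain
\begin{align*}
\psi\in\Psi(M)
&\iff M_\F\neq\fn_\psi M_\F
&&\text{by Lemma \ref{lem:Comp}}\\
&\iff\psi\in pr_{\fn_\F^*}(\Supp_pM_\F)
&&\text{by Lemma \ref{lem:Engel}}\\
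&\iff\psi\in pr_{\fn_\F^*}(\AV(M_\F))
&&\text{by Lemmas \ref{lem:AV} and \ref{lem:Cone}}\\
&\iff\psi\in pr_{\fn^*}(\AV(M))
&&\text{by Lemma \ref{lem:Comp} and \eqref{=gr}.}\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Lemma \ref{lem:Engel}}\label{subsec:PfEngel}

The fiber of $V/\fu_\psi V$ at $\eta\in\fq^*$ is $V_\eta/\fu_\psi V_\eta$. For
$x\in\fu$, the element
\[
(x-\eta(x))^p=\zeta(x)-\eta(x)^p
\]
acts by zero on $V_\eta$. If $\eta(x)\neq\psi(x)$ for some $x\in\fu$, then
$x-\psi(x)$ is invertible on $V_\eta$ and the fiber vanishes. If
$\eta|_\fu=\psi$, then $x\mapsto x-\psi(x)$ is a representation of $\fu$ on
$V_\eta$ by nilpotent operators. By Engel's theorem, which holds in every
characteristic, the fiber is then nonzero whenever $V_\eta$ is. \qed

\subsection{Proof of Lemma \ref{lem:AV}}

Both sets are closed cones, so it is enough to compare the homogeneous
polynomials vanishing on them. We may assume $V\neq0$. Let $f\in S(\fq)$ be
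homogeneous of degree $d$.

If $f$ vanishes on $\Supp_pV$, then $\zeta(f^j)V=0$ for some $j$. By
\eqref{=symb}, $f^{pj}$ annihilates $\gr V$, so $f$ vanishes on $\AV(V)$.

Conversely, let $f$ vanish on $\AV(V)$. Replacing $f$ by a power, we may assume
that it annihilates $\gr V$. Choose $v_i\in V^{d_i}$, $1\le i\le n$, whose
symbols generate $\gr V$ over the ring of $p$-th powers in $S(\fq)$. By
\eqref{=symb} and induction on $l$, each element of $V^l$ has the form
$\sum_j\zeta(b_j)v_j$ with $p\deg b_j+d_j\le l$. Since
$\zeta(f)v_i\in V^{pd+d_i-1}$, we can write
\[
\zeta(f)v_i=\sum_j\zeta(b_{ij})v_j,\qquad\deg b_{ij}<d+(d_i-d_j)/p .
\]
Then $D=\det(f\delta_{ij}-b_{ij})$ satisfies $\zeta(D)V=0$, and the degree
bounds show that $D-f^n$ has degree less than $nd$. As $D$ vanishes on the cone
$\Supp_pV$, so does its homogeneous component $f^n$. \qed

\subsection{Proof of Lemma \ref{lem:Cone}}

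Write $Z=\Supp_pM_\F$. We first show that for all large $R$,
\begin{equation}\label{=Z}
Z\subset\fk_\F^\perp\quad\text{and}\quad Z\cap\fn_\F^\perp\subset\{0\}.
\end{equation}

Let $y$ be one of the chosen basis vectors of $\fk_0$ or $\fa_0$. It is a
semisimple element of $\fg$, so for all large $R$ it is $GL_m(R)$-conjugate to a
diagonal matrix. Its image in $\fg_\F$ is then diagonalizable with eigenvalues
in $\F_p$. Hence $y^{[p]}=y$ and $\zeta(y)=y^p-y$.

Let $q$ be the characteristic polynomial of $y$ on $E$ if $y\in\fk_0$, and on
$M/\fn M$ if $y\in\fa_0$. The latter space is finite dimensional by
\eqref{=fin}. Thus
\[
q(y)E=0\quad(y\in\fk_0),\qquad q(y)E\subset\fn M\quad(y\in\fa_0).
\]
For all large $R$ these relations hold in $M_R$, and the roots of $q$ lie in
$R$. The image of $q$ then splits over $\F_p$, so it divides a power of $X^p-X$.
Since $\zeta(y)$ is central and $M_\F=U(\fn_\F)E_\F$, it follows that $\zeta(y)$
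is nilpotent on $M_\F$ in the first case, and on $M_\F/\fn_\F M_\F$ in the
second. The first case gives $Z\subset\fk_\F^\perp$. The second, together with
Lemma \ref{lem:Engel} for the zero character, gives
\[
Z\cap\fn_\F^\perp=\Supp_p(M_\F/\fn_\F M_\F)\subset\fa_\F^\perp .
\]
As $\fg_\F=\fk_\F\oplus\fa_\F\oplus\fn_\F$, this proves \eqref{=Z}.

Next we transfer Lemma \ref{lem:Jordan} to $\F$. For an algebraically closed
field $F$ over $R$, let $\Gamma_F$ be the stabilizer of
$W_F\subset U^e(\fg_F)\otimes E_F$ in $\bG(F)\times GL(E_F)$. It acts on
$\fg_F^*$ through the first factor. Consider the statement
\begin{equation}\label{=star}
\forall\eta\in\fk_F^\perp\ \ \exists s\in\fn_F^\perp\ \ \exists\nu\in\fg_F^*\ \
\forall t\in F^\times\ \ \exists\gamma\in\Gamma_F:\quad\gamma\eta=s+t\nu .
\end{equation}
The map $U^e(\fg)\otimes E\to M$ is $\fk$-equivariant for the adjoint action on
$U^e(\fg)$, so $\Gamma_\C$ contains $(\exp y,\exp(y|_E))$ for every $y\in\fk$.
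Therefore \eqref{=star} holds for $F=\C$ by Lemma \ref{lem:Jordan}. Moreover
\eqref{=star} is a first-order formula whose parameters are the coordinates of
the bases of $W$ and $\fk_0$. Indeed, its variables are vectors and matrices of
fixed size, and $\bG$, $\fn$ and the actions involved are defined over $\Z$. By
Lemma \ref{lem:Lef}, for all large $R$ it holds for $F=\F$.

An element $(g,h)\in\Gamma_\F$ induces a linear automorphism $T$ of $M_\F$ with
$T(uv)=g(u)T(v)$ for $u\in U(\fg_\F)$ and $v\in M_\F$. So $g$ preserves the
annihilator of $M_\F$, and since $\zeta$ is equivariant, $Z$ is
$\Gamma_\F$-stable.

Now let $\eta\in Z$. By \eqref{=Z} we may choose $s,\nu$ as in \eqref{=star}.
Then $s+t\nu\in Z$ for all $t\neq0$, and also for $t=0$ because $Z$ is closed.
Thus $s\in Z\cap\fn_\F^\perp$, and $s=0$ by \eqref{=Z}. Hence $\F\nu\subset Z$.
Since $\eta$ is $\Gamma_\F$-conjugate to $\nu$, we conclude that
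$\F\eta\subset Z$. \qed

\begin{remark*}
The lemma fails for general homomorphisms $R\to\F$. Let
$G=GL_1(\mathbb{R})$, and let $y=1\in\fg$ act on $M=\C$ by a scalar
$\lambda\in R$, with image $\bar\lambda\in\F$. Then $Z$ is the single point
given by $\eta(y)^p=\bar\lambda^p-\bar\lambda$, which is a cone only if
$\bar\lambda\in\F_p$.
\end{remark*}

\subsection{Proof of Lemma \ref{lem:Comp}}\label{subsec:PfComp}

By \eqref{=fin}, the $R$-modules
\[
X=M_R/\fn_\psi M_R\quad\text{and}\quad Y=\gr M_R/\fn_\psi\gr M_R
\]
are quotients of $E_R$, and $\gr M_R$ is finitely generated over $S(\fn_R)$. The
formation of these three modules commutes with localization. By Theorem
\ref{thm:GF}, after replacing $R$ by some $R[1/r]$ we may assume that all three
are free over $R$.

The graded pieces of $\gr M_R$ are then projective, so the filtration of $M_R$
splits over $R$. Consequently $\gr M_A=(\gr M_R)\otimes_RA$ for every
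$R$-algebra $A$, and
\[
M_A/\fn_\psi M_A=X\otimes_RA,\qquad\gr M_A/\fn_\psi\gr M_A=Y\otimes_RA .
\]
For both $A=\C$ and $A=\F$, the dimensions of these spaces are the ranks of $X$
and $Y$. \qed

\section{Proof of Theorem \ref{thm:Jac}}\label{sec:PfJac}

We keep the notation of section \ref{sec:PfMain}. The subalgebras $\fl$, $\fu$
and $\bar\fu=\theta\fu$ are spanned by Chevalley basis vectors, and so are
defined over $\Z$. Put $V=M/\fu M$ and $V_A=M_A/\fu_AM_A$. Then
$V_A=V_R\otimes_RA$, and by \eqref{=fin} the image of $E_A$ generates $V_A$ over
$U(\fl_A)$. We filter $V_A$ accordingly.

Fix $\xi\in\fl^*$. Choose $R$ so large that Lemma \ref{lem:Cone} applies, that
$R$ contains the coordinates of $\xi$, and that the inclusion
$\bar\fu\subset\fk+\fu$ holds over $R$. As in \S\ref{subsec:PfComp}, invert an
element of $R$ so that $\gr M_R$, $\gr V_R$ and their fibers at $\xi$ become
free, and choose a homomorphism $R\to\F_p$. Comparing these fibers over $\C$ and
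$\F$ gives
\[
\xi\in\AV(M)\iff\xi\in\AV(M_\F),\qquad\xi\in\AV(V)\iff\xi\in\AV(V_\F).
\]
It therefore suffices to prove $\AV(V_\F)=\AV(M_\F)\cap\fl_\F^*$.

Let $Z=\Supp_pM_\F$. By Lemma \ref{lem:Engel}, the support of $V_\F$ as an
$S(\fg_\F)$-module via $\zeta$ is $Z\cap\fu_\F^\perp$. This set equals
$Z\cap\fl_\F^*$, because $Z\subset\fk_\F^\perp$ and
$\bar\fu_\F\subset\fk_\F+\fu_\F$. By \eqref{=Nak}, the support of $V_\F$ over
$S(\fl_\F)$ is the image of this set under $pr_{\fl_\F^*}$, which is again
$Z\cap\fl_\F^*$. Both $Z$ and $Z\cap\fl_\F^*$ are cones by Lemma
\ref{lem:Cone}. Applying Lemma \ref{lem:AV} to $\fl_\F$ and to $\fg_\F$, we get
\[
\AV(V_\F)=Z\cap\fl_\F^*=\AV(M_\F)\cap\fl_\F^*,
\]
as required. \qed

\end{document}
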